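\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Note}{Note}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title[Weingarten surfaces at umbilic points]{A characterization of Weingarten surfaces at umbilic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The oriented geodesics normal to a surface in $\Hy^3$, $\R^3$ or $\Sp^3$ carry a Lorentz metric which degenerates at the umbilic points. Away from these points it is known to be flat iff the surface is Weingarten. We extend this characterization to the umbilic points: a $C^4$ surface is Weingarten near an isolated umbilic iff the metric there is a null half-cylinder or a slit cone. Neither analyticity nor ellipticity is assumed.

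We also prove that an umbilic of index greater than one, on any $C^4$ surface, forces the metric to have infinite total absolute curvature, and we estimate the rate of divergence. Thus the conjectures of Loewner and Carath\'eodory, which fail for general smooth surfaces, hold for all $C^4$ Weingarten surfaces.
\end{abstract}

\maketitle

The space $\mathbb{L}(\Hy^3)$ of oriented geodesics of hyperbolic 3-space has an invariant neutral K\"ahler metric $\G$ \cite{GG1} \cite{Salvai}. The geodesics normal to a surface $S\subset\Hy^3$ form a Lagrangian surface $\Sigma$, with induced metric $\G_\Sigma$. Georgiou and Guilfoyle \cite{GG2} proved that, if $S$ is $C^4$ and $\G_\Sigma$ is non-degenerate, then $S$ is Weingarten iff the Gauss curvature $K$ of $\G_\Sigma$ vanishes. Non-degeneracy means that $S$ has no umbilic points. Our aim is to remove this hypothesis, and to describe $\G_\Sigma$ where it degenerates.

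The theorem of \cite{GG2} has counterparts in Euclidean and Lorentzian 3-space, due to Guilfoyle and Klingenberg \cite{GK1}, and in the non-flat pseudo-Riemannian 3-dimensional space forms, due to Anciaux \cite{Anciaux}. In \cite{GK2} the curvature form of $\G_\Sigma$ is related to the hyperbolic area of the curvature diagram. A classical antecedent is Lie's theorem that the lines of curvature of a Weingarten surface can be found by quadratures (see \cite{Eisenhart}). All of these results concern non-umbilic points.

The umbilics of Weingarten surfaces have been studied under further hypotheses: real analyticity by Hopf \cite{Hopf} and Voss \cite{Voss}, conditions of elliptic type in \cite{HW} \cite{GMT}, and recently the existence of a tangent to the curvature diagram by Cheng \cite{Cheng}. Loewner's conjecture asserts that an isolated umbilic on any surface has index at most one. In the analytic case this bound goes back to Hamburger \cite{Hamburger}, and partial results without analyticity are in \cite{FX} \cite{Laz} \cite{SX}. Smooth counterexamples, to this and to Carath\'eodory's conjecture, were announced in 2026 by Alp\"oge, who credits J.-P. Smith, and were simplified by Ando and Umehara \cite{AU}.

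We work at an \emph{umbilic end}, that is, an annular end of the non-umbilic set, such as a punctured disc about an isolated umbilic. Two kinds of flat model appear, both with metric $du\,dv$. The \emph{null half-cylinder} is $\{u>0,\ v\in\R/\Z\}$. A \emph{slit cone of order $k\geq1$} consists of $k$ half-planes $u\geq0$ glued in a cycle, after a point or a compact interval has been removed from the boundary of each. We write $T(t)$ for the integral of $|K|$ over the end, leaving out the component of $\{|\lambda_1-\lambda_2|<t\}$ which surrounds the puncture. Here $\lambda_1,\lambda_2$ are the principal curvatures. Precise definitions are in section \ref{s:ends}.

\vspace{0.1in}
\noindent{\bf Main Theorem}:

{\it
Let $S$ be an immersed oriented surface of class $C^r$, $4\leq r\leq\infty$, in $\Hy^3$, $\R^3$ or $\Sp^3$, with arbitrary umbilic set $U$.
\begin{enumerate}
\item $S$ is Weingarten iff, for every simply connected open $V\subset S$, we have $\G_\Sigma=\xi\eta$ on $V-U$ for a pair of closed 1-forms defined up to a common sign.
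\item At an umbilic end the following are equivalent:
\begin{enumerate}
\item $S$ is Weingarten near the end;
\item $K\geq0$ near the end, or $K\leq0$ near the end;
\item $\G_\Sigma$ is isometric near the end to the null half-cylinder or to a slit cone.
\end{enumerate}
The index is $1$ for the half-cylinder and $1-k/2$ for a slit cone of order $k$.
\item If an umbilic end has index $j>1$, then $T(t)\to\infty$ as $t\to0$, and
\[
\liminf_{t\to0}\frac{T(t)}{\log(1/t)}\geq4(j-1)\,\frac{r-4}{r-2},
\]
where the last fraction is $1$ if $r=\infty$.
\end{enumerate}
}
\vspace{0.1in}

When $U$ is empty, part (1) is the theorem of \cite{GG2}. The main new content lies in parts (2) and (3), and part (3) does not assume that $S$ is Weingarten. Both rest on an estimate for the length of the level curves of $|\lambda_1-\lambda_2|$.

Section 1 derives the structure equations of $\G_\Sigma$. Section 2 studies umbilic ends, and the Main Theorem is proved in section 3. In section 4 we give examples, deduce the two conjectures for Weingarten surfaces, and determine $\G_\Sigma$ globally for Weingarten spheres with two umbilics.

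\section{Geometric Background}

Let $\gamma$ be a unit speed geodesic in $\Hy^3$, $\R^3$ or $\Sp^3$. A tangent vector at $\gamma$ to the space of oriented geodesics is an orthogonal Jacobi field $Y$. Up to a constant factor, which affects none of our statements, the neutral metric is
\[
\G(Y,Y)=\langle\dot\gamma\times Y,\nabla_{\dot\gamma}Y\rangle ,
\]
see \cite{Anciaux} \cite{GK1} \cite{Salvai}. The right-hand side is constant along $\gamma$ by the Jacobi equation.

Throughout, $S$ is as in the Main Theorem, with unit normal $N$ and shape operator $W=-\nabla N$. We parameterize $\Sigma$ by $S$, so that $\G_\Sigma$ is a quadratic form on $S$. Order the principal curvatures by $\lambda_1\geq\lambda_2$ and set
\[
s=\lambda_1-\lambda_2,\qquad h=\lambda_1+\lambda_2,\qquad U=\{s=0\}.
\]
On $S-U$ a positively oriented orthonormal principal frame $\{e_1,e_2\}$ is determined up to a common sign. Let $\{\theta^1,\theta^2\}$ be its dual, and define
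\[
\alpha=\sqrt{s}\,\theta^1,\qquad\beta=\sqrt{s}\,\theta^2,\qquad\tau=\frac{dh}{2s}.
\]
The frame and the functions $s,h$ are of class $C^{r-2}$ on $S-U$. The following is the known curvature formula \cite{Anciaux} \cite{GG2} \cite{GK2}, in the form that we need.

\begin{Prop}\label{p:structure}
The metric $\G_\Sigma$ vanishes on $U$. On $S-U$ we have $\G_\Sigma=\alpha\beta$ and
\begin{equation}\label{e:structure}
d\alpha=-\tau\wedge\alpha,\qquad d\beta=\tau\wedge\beta .
\end{equation}
If $dA=\frac12\alpha\wedge\beta$ is the area form of $\G_\Sigma$, then
\begin{equation}\label{e:curvature}
K\,dA=d\tau=\frac{dh\wedge ds}{2s^2}=\tau\wedge\frac{ds}{s}.
\end{equation}
\end{Prop}

\begin{proof}
A tangent vector $X=x_1e_1+x_2e_2$ gives the Jacobi field with initial value $X$ and initial derivative $-WX$. Thus $\G_\Sigma(X,X)=-\langle N\times X,WX\rangle=s\,x_1x_2$.

The Codazzi equations are $d(\lambda_1\theta^1)=\lambda_2\,d\theta^1$ and $d(\lambda_2\theta^2)=\lambda_1\,d\theta^2$, that is,
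\[
s\,d\theta^1=-d\lambda_1\wedge\theta^1,\qquad s\,d\theta^2=d\lambda_2\wedge\theta^2 .
\]
These give (\ref{e:structure}). So $\tau$ is the Levi-Civita connection form of the null coframe $\{\alpha,\beta\}$, and $d\tau$ is the curvature form.
\end{proof}

\section{Umbilic Ends}\label{s:ends}

Here we study $\G_\Sigma$ near its degenerate set, without assuming that $S$ is Weingarten.

\subsection{Ends and level curves}

\begin{Def}
An \emph{umbilic end} is an embedded copy $E\subset S-U$ of the punctured disc $\{0<|z|\leq1\}$ which is closed in $S-U$ and has compact closure in $S$. Its \emph{index} $j\in\frac12\Z$ is the index at $z=0$ of either principal line field. \emph{Near the end} means for all sufficiently small $|z|$.
\end{Def}

For a punctured disc about an isolated umbilic, $j$ is the usual index. In general the puncture may stand for a larger umbilic set, such as an arc or a closed curve. A sequence which tends to the puncture can accumulate in $S$ only on $U$, and so $s\to0$ as $z\to0$.

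We denote the connected double cover of $E$ by $\tilde E$, and mark preimages in it with a tilde. It is again a punctured disc. On it $e_1$ and $e_2$ are single-valued vector fields. Their index is $2j-1$, since the rotation number $j-1$ relative to the radial direction is doubled.

Let $0<t<t_0=\min_{\partial E}s$. Exactly one component $N_t$ of $E\cap\{s<t\}$ contains a punctured neighbourhood of $z=0$. The function
\[
T(t)=\int_{E-N_t}|K|\,dA
\]
is finite and non-increasing in $t$.

Since $s$ is $C^2$ on $E$, almost every $t$ is a regular value by Sard's theorem. For such $t$ the plane domain $N_t\cup\{0\}$ is bounded by finitely many Jordan curves. We call the outer one $\Gamma_t$, and write $E_t\subset E-N_t$ for the compact annulus between $\partial E$ and $\Gamma_t$. The curves $\Gamma_t$ surround the puncture and converge to it as $t\to0$. Because $s=t$ on $\Gamma_t$,
\begin{equation}\label{e:period}
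\int_{\Gamma_t}\tau=\frac1{2t}\int_{\Gamma_t}dh=0 .
\end{equation}
Let $L(t)$ be the length in $S$ of $E\cap\{s=t\}$, and let $B(t)$ be the integral of $|\tau|$ over this level set. The coarea formula and (\ref{e:curvature}) give
\begin{equation}\label{e:B}
\int_\varepsilon^{t_0}B(t)\,\frac{dt}{t}\leq T(\varepsilon).
\end{equation}

The next estimate comes from the absolute continuity of roots of differentiable functions, due to Colombini, Jannelli and Spagnolo \cite{CJS} and, for functions which change sign, to Ghisi and Gobbino \cite{GhGo}. We include a proof of what is needed.

\begin{Prop}\label{p:length}
For each integer $m$ with $2\leq m\leq r-2$,
\[
\int_0^{t_0}t^{1/m}L(t)\,\frac{dt}{t}<\infty .
\]
\end{Prop}

\begin{proof}
First let $g\in C^m[0,1]$ satisfy $|g|,|g^{(m)}|\leq\Lambda$. We claim that
\begin{equation}\label{e:root}
\int_{\{g\neq0\}}|g|^{1/m-1}|g'|\,dx\leq C_m\Lambda^{1/m}.
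\end{equation}
On a component $I$ of $(0,1)\cap\{g'\neq0\}$ the function $g$ is monotone, so $I$ contributes at most $2m(\operatorname{osc}_Ig)^{1/m}$. Take any finite collection of components and set aside those which reach $0$ or $1$. Group the others, from left to right, into blocks of $m$, and set aside the incomplete last block.

The closed convex hull $J$ of a block contains more than $m$ zeros of $g'$. By Rolle's theorem each of $g',\dots,g^{(m-1)}$ vanishes somewhere in $J$, and hence $\operatorname{osc}_Jg\leq\Lambda|J|^m$. The block therefore contributes at most $2m^2\Lambda^{1/m}|J|$, and the lengths $|J|$ have sum at most $1$. At most $m+1$ components were set aside, each contributing at most $2m(2\Lambda)^{1/m}$. This proves (\ref{e:root}).

Now cover the closure of $E$ in $S$ by finitely many closed coordinate squares, each with an orthonormal frame. On such a square $s^2=g_1^2+g_2^2$, where $g_1=W_{11}-W_{22}$ and $g_2=2W_{12}$ are $C^m$. Where $s>0$ we have
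\[
s^{1/m-1}|ds|\leq\sum_{i:\,g_i\neq0}|g_i|^{1/m-1}|dg_i| .
\]
Applying (\ref{e:root}) along both families of coordinate lines, we see that the left-hand side is integrable over $E$ for the area measure of $S$. The coarea formula completes the proof.
\end{proof}

\subsection{Bands of lines of curvature}

The form $\tau$ controls the width of a band of lines of curvature.

\begin{Prop}\label{p:band}
Let $I$ be a compact arc of a trajectory of $e_1$ in the interior of $\tilde E_t$. Follow $e_2$ from each point of $I$, or follow $-e_2$ from each point. Suppose that these half-trajectories avoid $\partial\tilde E$, never return to $I$, and all meet $\tilde\Gamma_t$. Let $P(x)$ be the arc from $x\in I$ to the first point on $\tilde\Gamma_t$. Then
\[
\int_I\exp\Big(-\int_{P(x)}\tau\Big)\,|\alpha|\leq2\sqrt t\,L(t).
\]
The same holds with $e_1,e_2$ interchanged and $(\alpha,\tau)$ replaced by $(\beta,-\tau)$.
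\end{Prop}

\begin{proof}
Parameterize $I$ so that $\alpha=dx$ on it, and let $y>0$ be the flow time. As no trajectory returns to $I$, $(x,y)$ are coordinates on the open band swept out by the interior of $I$. There $\alpha=a\,dx$ with $a(x,0)=1$, and (\ref{e:structure}) gives $\partial_ya=-\tau(\partial_y)\,a$. So the integrand is the value of $a$ at the endpoint of $P(x)$. By the area formula for the function $x$, restricted to the part of $\tilde\Gamma_t$ in the band, the integral is at most $\int_{\tilde\Gamma_t}|\alpha|\leq2\sqrt t\,L(t)$.
\end{proof}

We use Bendixson's index formula \cite[Ch.~VII, \S\S8--9]{Hartman}: an isolated zero of a $C^1$ planar vector field has index $1+(n_e-n_h)/2$, where $n_e$ and $n_h$ are the numbers of elliptic and hyperbolic sectors inside a small Jordan curve. Each elliptic sector contains a trajectory which tends to the zero in both directions, and the $n_e$ closed discs bounded by these loops meet only at the zero. The idea of bounding an umbilic index by obstructing elliptic sectors appears in the work of Lazarovici \cite{Laz}.

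\begin{Thm}\label{t:index}
Let $E$ be an umbilic end of index $j>1$. There is a constant $C$ such that, for all sufficiently small regular values $t$,
\begin{equation}\label{e:key}
T(t)\geq4(j-1)\left(\log\frac1{t\,L(t)^2}-2B(t)-C\right).
\end{equation}
\end{Thm}

\begin{proof}
We work on $\tilde E$, and $C$ denotes various constants independent of $t$. After multiplication by a positive function which decays fast enough, $e_2$ extends to a $C^1$ vector field with a zero of index $2j-1$ at the puncture. By Bendixson's formula there are $n=4(j-1)$ disjoint sets $D_1,\dots,D_n$ in the interior of $\tilde E$, each of which is a closed disc with the puncture removed from its boundary. The remaining boundary $\partial D_i$ is a trajectory of $e_2$.

Let $D$ be one of these sets. It is simply connected and $e_1,e_2$ have no zeros in it. By the Poincar\'e--Bendixson theorem, no half-trajectory of either field stays in a compact subset of $D$. Moreover, an $e_1$-arc and an $e_2$-arc in $D$ meet at most once. Otherwise two subarcs would bound a disc in $D$ which is invariant under the flow of $e_2$ or $-e_2$, and which therefore contains a zero.

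Fix a small rectangle $R=[0,1]^2\subset D$, with coordinates $(x,y)$, such that $\partial_x$ is parallel to $e_1$, $\partial_y$ is parallel to $e_2$, and $R\cap\partial D=\{x=0\}$. Consider three bands of half-trajectories leaving $R$: those of $\pm e_2$ through the sides $y=1$ and $y=0$, and those of $\pm e_1$ through the side $x=1$. The first two bands stay in $D$ because $\partial D$ is a trajectory. The third stays in $D$ because the field it follows points into $D$ along the whole of $\partial D$. By the previous paragraph, Proposition \ref{p:band} applies to all three bands once $R$ lies in the interior of $\tilde E_t$.

Denote the resulting arcs by $P_+(x)$, $P_-(x)$ and $P_0(y)$. We obtain
\[
\int_0^1\Big(e^{-\int_{P_+(x)}\tau}+e^{-\int_{P_-(x)}\tau}\Big)dx
+\int_0^1e^{\int_{P_0(y)}\tau}\,dy\leq C\sqrt t\,L(t).
\]
Choose $x_0,y_0\in(0,1)$ at which the respective integrands are at most $C\sqrt t\,L(t)$. Prolong the three corresponding arcs backwards through $R$ to the point $o=(x_0,y_0)$. This changes the integrals of $\tau$ by bounded amounts. We now have three arcs $P_+,P_-,P_0$ from $o$ to $\tilde\Gamma_t$, which lie in the interior of $D$, meet only at $o$, and satisfy
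\begin{equation}\label{e:legs}
\int_{P_\pm}\tau-\int_{P_0}\tau\geq\log\frac1{t\,L(t)^2}-C .
\end{equation}
Together with an arc of $\tilde\Gamma_t$, the arc $P_\pm\cup P_0$ bounds an open disc $Q_\pm\subset\tilde E_t$. Stokes' theorem, (\ref{e:curvature}) and (\ref{e:legs}) give
\begin{equation}\label{e:Q}
\int_{Q_\pm}|K|\,dA\geq\log\frac1{t\,L(t)^2}-2B(t)-C .
\end{equation}

Carry out this construction in each $D_i$, with rectangle $R_i$. We claim that the $2n$ discs obtained are disjoint for small $t$. The complement in $\tilde E$ of the interiors of the $D_i$ is path connected, since each $\partial D_i$ is. In this complement fix, independently of $t$, a compact connected set $F_0$ containing $\partial\tilde E$ and the sides $x=0$ of all the $R_i$. Take $t$ so small that $F_0\subset\tilde E_t-\tilde\Gamma_t$. Let $F$ be the union of $F_0$, the $3n$ arcs, and the $n$ segments $[0,x_0]\times\{y_0\}$ which join the points $o$ to $F_0$.

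Consider the disc $Q_+$ belonging to one $D_i$. The set $F-(P_+\cup P_-\cup P_0)$ is connected and contains $\partial\tilde E$, so it misses $Q_+$. The arc $P_-$ leaves $o$ on the same side of $P_+\cup P_0$ as the joining segment does, so it also misses $Q_+$. Hence $Q_+$ is a component of the complement of $F$ in the interior of $\tilde E_t$, and likewise so is $Q_-$. These $2n$ components have different boundaries, which proves the claim.

The integral of $|K|$ over $\tilde E_t$ is at most $2T(t)$. Summing (\ref{e:Q}) over the $2n$ discs gives (\ref{e:key}).
\end{proof}

\subsection{Flat ends}

\begin{Def}
The \emph{null half-cylinder} is $(0,\infty)\times\R/\Z$, with coordinates $(u,v)$ and metric $du\,dv$. Its inner end is $u\to0$.
\end{Def}

\begin{Def}
Let $k\geq1$ and $d_1,\dots,d_k\in[0,\infty)$. For $i\in\Z/k\Z$ let
\[
H_i=\{(u,v)\in\R^2:u\geq0\}-\big(\{0\}\times[0,d_i]\big).
\]
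The \emph{slit cone} $M(d_1,\dots,d_k)$, of \emph{order} $k$, is obtained by identifying $(0,d_i+y)\in H_i$ with $(0,-y)\in H_{i+1}$ for all $y>0$. The transition maps are $(u,v)\mapsto(-u,d_i-v)$, and they preserve the metric $du\,dv$. The inner end consists of approaching the removed intervals.
\end{Def}

Each model is an open annulus. A metric on $E$ is \emph{isometric near the end} to a model if there is an isometry from a neighbourhood of the puncture onto a neighbourhood of the inner end, under which the two ends correspond.

The null curves $u=\mathrm{const}$ are closed on the half-cylinder, so the index there is $1$. On a slit cone they form $k$ hyperbolic sectors, so the index is $1-k/2$. When all $d_i=0$ we have the familiar cone of the quadratic differential $z^{k-2}dz^2$ \cite{Strebel}.

Flatness and finite area do not force an end to be of these types. For instance, the end of any bounded convex open set in the Minkowski plane has index $2$. The additional hypothesis that we need is the following.

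\begin{Thm}\label{t:flat}
Let $\xi,\eta$ be pointwise independent closed $C^2$ 1-forms on a punctured disc $E$, defined up to a common sign, with $\int_E|\xi\wedge\eta|<\infty$. Suppose that there are $C^1$ Jordan curves $\gamma_n$, surrounding the puncture and converging to it, with $\int_{\gamma_n}|\xi|\to0$. Then $\xi\eta$ is isometric near the end to the null half-cylinder or to a slit cone.
\end{Thm}

\begin{proof}
On $\tilde E$ both forms are single-valued. The period of $\xi$ is bounded by $2\int_{\gamma_n}|\xi|$, so it vanishes and $\xi=du$. As $u$ has no critical points, it has no interior extrema.

We may assume that the $\gamma_n$ are disjoint and nested. Let $c_n$ be a value of $u$ on $\tilde\gamma_n$. The oscillation of $u$ on $\tilde\gamma_n$ tends to zero. So on the annulus between $\tilde\gamma_n$ and $\tilde\gamma_{n'}$ the values of $u$ lie between $c_n$ and $c_{n'}$, up to an error which tends to zero as $n,n'\to\infty$. Taking a subsequence with $c_n\to c\in[-\infty,\infty]$, we conclude that $u\to c$ at the puncture.

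\vspace{0.05in}
\emph{Case 1: $u\neq c$ near the end.} This includes the case of infinite $c$. After shrinking $E$ and changing the common sign, we have $u>c$. Let $b=\min_{\partial\tilde E}u$. Then $u:\{u<b\}\to(c,b)$ is a proper submersion, so $\{u<b\}$ is the product of $(c,b)$ with finitely many circles. Each component reaches the puncture, and their union contains a punctured neighbourhood of it. Hence there is only one circle.

The form $\eta$ vanishes nowhere on this circle, so it has a period $\ell\neq0$. Thus $(u,\int\eta)$ identifies $\{u<b\}$ with $(c,b)\times\R/\ell\Z$. Since the area is finite, so is $c$, and we normalize it to be $0$. The deck transformation takes $u$ to $\pm u$, and the sign is positive because $u>0$. Therefore $u$ and $\eta$ descend to $E$, where the same argument applies. If $\ell$ now denotes the period on $E$, then $(|\ell|u,|\ell|^{-1}\int\eta)$ is the required isometry to the half-cylinder.

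\vspace{0.05in}
\emph{Case 2: $u$ takes the value $c$ arbitrarily near the puncture.} Normalize $c=0$. Then $w=|u|$ descends to $E$ and extends continuously by $0$ to the puncture. Its zero set $Z$ in the interior of $E$ is a properly embedded 1-manifold. The set $Z\cup\{0\}$ contains no Jordan curve, since $w$ would have a positive maximum inside it.

Choose a circle $\gamma$ about the puncture which is transverse to $Z$. Modify it near the finitely many crossings so that $\eta$ vanishes along it there, and replace $E$ by the punctured disc bounded by $\gamma$. Every component of $Z$ now meets $\gamma$, for otherwise it would give a Jordan curve in $Z\cup\{0\}$. So $Z$ consists of finitely many compact arcs with both endpoints on $\gamma$, and of $k\geq1$ rays from $\gamma$ to the puncture.

Take $\delta>0$ so small that $\gamma\cap\{w\leq\delta\}$ consists of segments about the crossings, on which $\eta$ vanishes and $u$ runs over $[-\delta,\delta]$. Then
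\[
w:\{0<w\leq\delta\}\to(0,\delta]
\]
is a proper submersion, and it is also a submersion along $\gamma$. Its fibres contain no circles. Indeed, a circle surrounding the puncture would cross a ray, while any other circle would enclose an extremum of a branch of $u$. Each component $R$ of $\{0<w\leq\delta\}$ is therefore the product of $(0,\delta]$ with a compact interval.

On $R$ choose the common sign so that $\xi=dw$, and write $\eta=dv$. The function $v$ is strictly monotone on the fibres, and constant on each of the two sides of $R$ which lie in $\gamma$. So $(w,v)$ identifies $R$ isometrically with a rectangle $(0,\delta]\times[0,\ell]$, where $\ell$ depends on $R$.

The side $v=0$ ends at a point $p\in Z\cap\gamma$. Let $Z_p$ be the component of $Z$ which starts there, and put $a=\int_{Z_p}|\eta|$. The trajectories of $\partial_v$ depend continuously on their initial points. Hence $a\leq\ell$, and the coordinates extend to $\{0\}\times[0,a)$, where they describe one side of $Z_p$. The same applies at $v=\ell$, and every side of every component of $Z$ arises in this way.

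If $Z_p$ is compact, then $a=\ell$, the side $v=\ell$ ends at the other endpoint of $Z_p$, and $R$ has compact closure in $E$. We discard such rectangles. In each remaining rectangle both sides end on rays, which occupy intervals $[0,a)$ and $(\ell-a',\ell]$ of the edge $w=0$. These intervals are disjoint, since otherwise the first ray would return to $\gamma$. Thus $R$, with these sides of the rays attached, is
\[
\big([0,\delta]\times[0,\ell]\big)-\big(\{0\}\times[a,\ell-a']\big).
\]
After a translation in $v$, this is a neighbourhood of the removed interval in a half-plane $H_i$ with $d_i=\ell-a-a'\geq0$.

The rays have $2k$ sides, so there are $k$ such rectangles. Across a ray the common sign of $(dw,dv)$ is reversed. Hence the lower ray of one rectangle is attached to the upper ray of another, or of itself, by the transition map in the definition of a slit cone. The rectangles are thereby joined into cycles. Each cycle reaches the puncture, and together they contain a punctured neighbourhood of it, because $w\to0$. So there is a single cycle, which is a neighbourhood of the inner end of $M(d_1,\dots,d_k)$.
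\end{proof}

\section{Weingarten Surfaces with Umbilic Points}

\begin{Def}
The surface $S$ is \emph{Weingarten} if $d\lambda_1\wedge d\lambda_2=0$ on $S-U$, or equivalently if $dh\wedge ds=0$ there.
\end{Def}

This is the definition used in \cite{GG2}. It places no condition on the type or the regularity of the relation between the principal curvatures.

\vspace{0.1in}
\noindent{\bf Main Theorem}:

{\it
Let $S$ be an immersed oriented surface of class $C^r$, $4\leq r\leq\infty$, in $\Hy^3$, $\R^3$ or $\Sp^3$, with arbitrary umbilic set $U$.
\begin{enumerate}
\item $S$ is Weingarten iff, for every simply connected open $V\subset S$, we have $\G_\Sigma=\xi\eta$ on $V-U$ for a pair of closed 1-forms defined up to a common sign.
\item At an umbilic end the following are equivalent:
\begin{enumerate}
\item $S$ is Weingarten near the end;
\item $K\geq0$ near the end, or $K\leq0$ near the end;
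\item $\G_\Sigma$ is isometric near the end to the null half-cylinder or to a slit cone.
\end{enumerate}
The index is $1$ for the half-cylinder and $1-k/2$ for a slit cone of order $k$.
\item If an umbilic end has index $j>1$, then $T(t)\to\infty$ as $t\to0$, and
\[
\liminf_{t\to0}\frac{T(t)}{\log(1/t)}\geq4(j-1)\,\frac{r-4}{r-2},
\]
where the last fraction is $1$ if $r=\infty$.
\end{enumerate}
}

\begin{proof}
(1) Locally, up to order and sign, every factorization $\G_\Sigma=\xi\eta$ has the form
\begin{equation}\label{e:factor}
\xi=e^f\alpha,\qquad\eta=e^{-f}\beta .
\end{equation}
By (\ref{e:structure}), both factors are closed iff $df=\tau$. So a closed factorization gives $d\tau=0$, and $S$ is Weingarten by (\ref{e:curvature}).

Conversely, let $S$ be Weingarten and let $\gamma$ be a loop in $V-U$. Choose a smooth function $\chi$ on $[0,\infty)$ which vanishes near $0$ and satisfies $\chi(s)=1/(2s)$ along $\gamma$. The form $\chi(s)\,dh$ is defined and closed on all of $V$, and hence exact. It agrees with $\tau$ along $\gamma$, so $\int_\gamma\tau=0$. Thus $\tau=df$ on $V-U$, and (\ref{e:factor}) is the required factorization.

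\vspace{0.05in}
(2) By (\ref{e:curvature}), condition (a) says that $K=0$ near the end. So (c) implies (a), and (a) implies (b).

Assume (b). By (\ref{e:curvature}), (\ref{e:period}) and Stokes' theorem, $K\,dA$ has integral zero over the annulus between any two of the curves $\Gamma_t$. Hence $K=0$ near the end, which is (a).

Assume (a), and shrink $E$ so that $S$ is Weingarten on it. Then $\tau$ is closed, and (\ref{e:period}) shows that $\tau=df$ on $E$. Define $\xi,\eta$ by (\ref{e:factor}). The form $\xi\wedge\eta=s\,\theta^1\wedge\theta^2$ is integrable, since $E$ has compact closure in $S$.

Let $t$ be a regular value. On $\Gamma_t$ we have $ds\neq0$ and $dh\wedge ds=0$. So $h$, and therefore $f$, is constant on $\Gamma_t$. The factors $e^{\pm f}$ then cancel in the product
\[
\int_{\Gamma_t}|\xi|\cdot\int_{\Gamma_t}|\eta|
=\int_{\Gamma_t}|\alpha|\cdot\int_{\Gamma_t}|\beta|\leq t\,L(t)^2 .
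\]
By Proposition \ref{p:length} with $m=2$, the right-hand side tends to zero along a sequence of regular values $t\to0$. One of the two factors on the left therefore tends to zero along a subsequence. After interchanging $\xi$ and $\eta$ if necessary, Theorem \ref{t:flat} gives (c). The indices of the models were found in section \ref{s:ends}.

\vspace{0.05in}
(3) Suppose that $T$ is bounded. By (\ref{e:B}) and Proposition \ref{p:length}, the function $\sqrt t\,L(t)+B(t)$ is integrable for the measure $dt/t$. It therefore tends to zero along a sequence of regular values $t\to0$, which contradicts (\ref{e:key}). As $T$ is monotone, $T(t)\to\infty$.

Let $\mu$ be the lower limit in the statement, which we may assume to be finite. Choose $\varepsilon_i\to0$ with $T(\varepsilon_i)/\log(1/\varepsilon_i)\to\mu$. Fix $\delta\in(0,1)$ and an integer $m$ with $2\leq m\leq r-2$. For the measure $dt/t$, the interval $[\varepsilon_i,\varepsilon_i^{1-\delta}]$ has measure $\delta\log(1/\varepsilon_i)$. By (\ref{e:B}) and Proposition \ref{p:length}, the integral of $t^{1/m}L(t)+B(t)$ over it is $O(\log(1/\varepsilon_i))$. So it contains a regular value $t_i$ at which this function is bounded independently of $i$. Now (\ref{e:key}) gives
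\[
T(\varepsilon_i)\geq T(t_i)\geq4(j-1)\Big(1-\frac2m\Big)(1-\delta)\log\frac1{\varepsilon_i}-O(1).
\]
Letting $i\to\infty$ and then $\delta\to0$, we find $\mu\geq4(j-1)(1-2/m)$. Finally take $m=r-2$, or let $m\to\infty$ if $r=\infty$.
\end{proof}

\section{Examples and Applications}

\subsection{Rotational and constant mean curvature surfaces}

Take a non-round Euclidean ellipsoid of revolution, centred at the origin of the ball model of $\Hy^3$. It is rotational for the hyperbolic metric, and hence Weingarten. Umbilics and principal directions are conformally invariant, so its poles are isolated umbilics of index $1$. This realizes the null half-cylinder.

The Hopf differential of $S$ is $q\,dz^2=\frac s4(\theta^1+i\theta^2)^2$, where $z$ is a conformal coordinate. Thus $\G_\Sigma=2\operatorname{Im}(q\,dz^2)$. Every holomorphic $q$ occurs locally on a surface of constant mean curvature, by Bonnet's theorem and local solvability of the Gauss equation. The choice $q=z^{k-2}$ realizes the cone $M(0,\dots,0)$ of each order $k\geq3$.

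\begin{Note}
We do not determine whether slit cones of order $1$ or $2$, or with some $d_i>0$, occur at isolated umbilics. Nor do we claim that the constant in part (3) is optimal.
\end{Note}

\subsection{Isolated umbilic points}

The null curves of $\G_\Sigma$ are the lines of curvature. Reading them off from the models in part (2), we obtain Loewner's bound together with the case of equality.

\begin{Cor}\label{c:loewner}
An isolated umbilic $p$ of a $C^4$ Weingarten surface has index at most $1$. If the index is $1$, then near $p$ the lines of curvature of one family are closed curves about $p$, and those of the other family tend to $p$.
\end{Cor}

The ellipsoid shows that the bound is sharp. By part (3) it also holds, without the Weingarten condition, whenever $K$ is integrable near $p$. On a $C^\infty$ surface it is enough that $\liminf T(t)/\log(1/t)<2$, since $j>1$ implies $j\geq3/2$.

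Some hypothesis is necessary. In \cite{AU} there are $C^\infty$ umbilics in $\R^3$ of every index $j>1$, and these pass to $\Hy^3$ and $\Sp^3$ by conformal invariance.

\subsection{Weingarten spheres}

The next result contains Carath\'eodory's conjecture for Weingarten surfaces, and does not require convexity.

\begin{Cor}
Let $S$ be a $C^4$ immersed sphere which is not totally umbilic. If $S$ is Weingarten, or more generally if $\int_{S-U}|K|\,dA<\infty$, then $U$ has at least two connected components.
\end{Cor}

\begin{proof}
The compact set $U$ is not empty, since the sphere has no line field. If it were connected, a component of $S-U$ would be simply connected, and so diffeomorphic to $\R^2$. The complement of an open round disc in this $\R^2$ is an umbilic end. Its index is $2$ by the Poincar\'e--Hopf theorem, which contradicts part (3).
\end{proof}

Voss \cite{Voss} proved that real analytic Weingarten spheres in $\R^3$ are rotational. For $C^4$ spheres with two umbilics, we find that the metric $\G_\Sigma$ still has the rotational form.

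\begin{Cor}
Let $S$ be a $C^4$ immersed Weingarten sphere with exactly two umbilics $p$ and $p'$. Then $(S-\{p,p'\},\G_\Sigma)$ is isometric to $(0,b)\times\R/\Z$ with metric $du\,dv$, for some finite $b$. In particular, all lines of curvature of one family are closed, and all those of the other family run from $p$ to $p'$.
\end{Cor}

\begin{proof}
The two indices have sum $2$, so both equal $1$ by Corollary \ref{c:loewner}, and both ends are null half-cylinders. Part (1), with $V=S$, gives a closed factorization $\G_\Sigma=\xi\eta$ on the annulus $S-\{p,p'\}$. The function $f$ in (\ref{e:factor}) is unique up to a constant. So near each end the two factors are, in some order, constant multiples of the forms $du$ and $dv$ of the model. In particular they are single-valued, and exactly one of them, say $\xi$, has zero period.

It follows that $\xi$ corresponds to $du$ at both ends, and that it has a primitive $u$ which extends continuously to $S$. Having no critical points on the annulus, $u$ attains its extreme values only at $p$ and $p'$. So it is a proper submersion from the annulus onto a bounded open interval, with circles as fibres. As in Case 1 of Theorem \ref{t:flat}, a translation and rescaling of $(u,\int\eta)$ is the required isometry.
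\end{proof}

\end{document}
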